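\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title[Strong Ratio Limits and Davies' Conjecture]
{Strong Ratio Limits for Positive Sectorial Semigroups and Davies'
Conjecture for Nonsymmetric Critical Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with the large time behavior of the heat kernel $k$ of
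a second order elliptic operator which need not be symmetric. Davies'
conjecture asserts that $k(x,y,t)/k(o,o,t)$ converges as $t\to\infty$.
It is known for symmetric critical operators, and Pinchover asked
whether it holds for all critical operators. First, it is shown that
the conjecture holds for every critical operator, on any manifold,
which satisfies a sector condition in some $L^2$ space. The proof rests
on a dimension-free lower bound for the second time derivative of
$\ln\langle T(t)f,g\rangle$, valid for all positive sectorial
semigroups $T$. It is then shown that the answer to the general
question is negative. For critical operators $-\Delta-b\cdot\nabla$ on
$\RR^d$, $d\ge2$, the two results match: the conjecture holds if $b$ is
bounded, and it can fail if $b$ is allowed to grow, however slowly.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the strong ratio limit property of heat
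kernels in the absence of symmetry. Let $P$ be a second order elliptic
operator on a noncompact manifold $M$, let $k(x,y,t)$ be its minimal
heat kernel, and let $\lambda_0$ be its generalized principal
eigenvalue. The question is whether
\begin{equation}\label{eq-davies}
\lim_{t\to\infty}\frac{k(x,y,t)}{k(o,o,t)}
\end{equation}
exists and is positive for all $x,y\in M$, where $o\in M$ is fixed. On
a bounded smooth domain this follows from the Kre\u{\i}n--Rutman
theorem. In general there is no spectral gap.

The question goes back to the theory of Markov chains. Orey \cite{Or}
proved the strong ratio limit property for reversible recurrent chains.
Kingman and Orey \cite{KiOr} proved it for recurrent chains which are
uniformly aperiodic. An example of Dyson (see \cite{Ch}) shows that
recurrence alone does not suffice for chains. Davies \cite{Da}
conjectured that \eqref{eq-davies} exists for selfadjoint elliptic
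operators. For such operators this is true when $P-\lambda_0$ has only
one positive solution up to scalars \cite[Corollary 2.7]{AnBoJe}, and
in particular when $P-\lambda_0$ is critical. Without such a hypothesis
the analogue of the conjecture on graphs is false \cite{Ko}.

The symmetric results depend on the spectral theorem, which makes
$t\mapsto\ln k(o,o,t)$ convex and so yields
\begin{equation}\label{eq-time-ratio}
\lim_{t\to\infty}\frac{k(x,y,t+s)}{k(x,y,t)}=e^{-\lambda_0s}.
\end{equation}
Pinchover formulated Davies' conjecture for general elliptic operators
\cite[Conjecture 1.1]{Pi2}. He singled out the case in which
$P-\lambda_0$ and its adjoint each have only one positive solution,
which includes the critical case \cite[Remark 1.2]{Pi2}. The conjecture
holds when $P-\lambda_0$ is positive-critical \cite{Pi1}, and for
periodic operators on $\RR^d$ by work of Agmon reported in \cite{Pi2}.
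Pinchover reduced his question to \eqref{eq-time-ratio}
\cite[Lemma 2.2]{Pi2}, and under a uniform Harnack inequality he
obtained convergence along some sequence of times
\cite[Corollary 5.1]{Pi2}. As far as we know, the question has remained
open.

The purpose of this paper is to answer it. We first find a substitute
for logarithmic convexity. If $T$ is a positive semigroup on an $L^2$
space, generated by $-A$ with $A$ sectorial, and $f,g\ge0$ are unit
vectors, then $\psi(t)=-\ln\langle T(t)f,g\rangle$ satisfies
\begin{equation*}
t^2\psi''(t)\le C\psi(t),
\end{equation*}
where $C$ depends only on the angle of the sector (see Theorem
\ref{thm-semiconvex}). From this we deduce \eqref{eq-time-ratio} for
every sectorial elliptic operator, and \eqref{eq-davies} when it is
also critical (see Theorem \ref{thm-ratio}). No completeness, curvature
bound, uniform ellipticity or boundary regularity is required. In
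particular we do not have the uniform local minorization on which the
method of Kingman and Orey relies. Finally, we construct critical
operators $-\Delta-b\cdot\nabla$ on $\RR^d$, with $b$ growing as slowly
as we please, for which \eqref{eq-davies} does not exist (see Theorem
\ref{thm-example}).

Some of the ideas come from elsewhere. The entropy identity in Lemma
\ref{lm-entropy} is of the type used in the Benamou--Brenier
formulation of the Schr\"odinger problem \cite{GeLeRi}; time
derivatives of the entropic cost of reversible diffusions are studied
in \cite{CoTa}. The principle that a precise clock must dissipate
entropy is the thermodynamic uncertainty relation \cite{BaSe},
\cite{GiHo}. Our counterexample, like Dyson's, inserts longer and
longer excursions of nearly deterministic duration.

The plan of the paper is the following. Section \ref{sec-notions} fixes
the notions and assumptions. The results are stated in Section
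\ref{sec-results}. Section \ref{sec-prelim} collects standard facts and
two elementary lemmas, and Section \ref{sec-proofs} contains the
proofs.

\section{Standing Notions and Assumptions}\label{sec-notions}

We describe here the abstract setting and the elliptic setting, and
then list the assumptions.

\subsection{Positive Semigroups}

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. The inner
product and the norm of the complex space $L^2(\mu)$ are denoted by
$\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$. A strongly continuous
semigroup $T(t)=e^{-tA}$ on $L^2(\mu)$ is \emph{positive} if $f\ge0$
implies $T(t)f\ge0$. For $K\ge0$, an operator $A$ is called
\emph{$K$-sectorial} if
\begin{equation}\label{eq-sector}
\re\langle A\phi,\phi\rangle\ge0
\quad\text{and}\quad
|\im\langle A\phi,\phi\rangle|\le K\re\langle A\phi,\phi\rangle
\end{equation}
for all $\phi$ in its domain. We put
\begin{equation*}
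C_K:=16(K+2)^2 .
\end{equation*}

\subsection{Elliptic Operators}

Let $M$ be a connected noncompact smooth manifold without boundary, for
instance any domain in $\RR^d$, and let $\mu$ be a measure on $M$ with
smooth positive density. Let $P$ be an operator with smooth real
coefficients which in local coordinates reads
\begin{equation*}
P=-\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_ib_i\partial_i+c,
\end{equation*}
with $(a_{ij}(x))$ positive definite at every point. Its formal adjoint
in $L^2(\mu)$ is $P^*$.

Let $(M_j)$ be an increasing exhaustion of $M$ by smooth relatively
compact domains, and let $k_j$ be the Dirichlet heat kernel of $P$ in
$M_j$ with respect to $\mu$. The \emph{minimal heat kernel} $k=k_P$ is
the increasing limit of the $k_j$. We write $\mathcal{C}_P$ for the
cone of positive solutions of $Pw=0$ in $M$, and
\begin{equation*}
\lambda_0:=\sup\{\,\lambda\in\RR:\mathcal{C}_{P-\lambda}\ne\emptyset\,\}.
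\end{equation*}
We always assume $\lambda_0>-\infty$, so that $k$ is finite, smooth and
positive. The operator $P$ is \emph{critical} if
$\mathcal{C}_P\ne\emptyset$ and $\int_1^\infty k(o,o,t)\,dt=\infty$.

\subsection{Assumptions}

The following hypotheses will be used.

\medskip
\noindent\textbf{(A1)} (Positivity and sectoriality) \emph{$T(t)=e^{-tA}$
is a positive strongly continuous semigroup on $L^2(\mu)$, and $A$ is
$K$-sectorial.}

\medskip
\noindent\textbf{(A2)} (Sector condition) \emph{There are $K,\beta\ge0$
such that $P+\beta$, with domain $C_c^\infty(M,\CC)$, is $K$-sectorial
in $L^2(\mu)$.}

\medskip
\noindent\textbf{(A3)} (Liouville property) \emph{Each of the cones
$\mathcal{C}_{P-\lambda_0}$ and $\mathcal{C}_{P^*-\lambda_0}$ is a
single ray.}

\medskip
Under (A3) we denote by $\varphi$ and $\varphi^*$ the elements of these
rays with $\varphi(o)=\varphi^*(o)=1$.

\begin{remark}\label{rk-examples}
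A change of $\mu$ multiplies $k(x,y,t)$ by a positive function of $y$.
It is therefore enough that (A2) holds for one choice of $\mu$. It
holds with $K=0$ for symmetric operators. It also holds for
\begin{equation*}
P=-\divergence_\mu\nabla-b\cdot\nabla+V,\qquad |b|\le B,\quad V\ge-B_0,
\end{equation*}
with an arbitrary Riemannian metric and an arbitrary $\mu$. Indeed, for
$\beta=B^2+B_0$,
\begin{equation*}
\re\langle(P+\beta)\phi,\phi\rangle
\ge\frac12\int_M\bigl(|\nabla\phi|^2+B^2|\phi|^2\bigr)\,d\mu
\ge|\im\langle P\phi,\phi\rangle| .
\end{equation*}
Assumption (A3) holds whenever $P-\lambda_0$ is critical.
\end{remark}

\section{Definitions and Main Results}\label{sec-results}

We first name the two properties under study and then state the
theorems.

\subsection{Definitions}

\begin{definition}[Ratio limit properties]
$P$ has the \emph{time ratio limit property} if \eqref{eq-time-ratio}
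holds for all $x,y\in M$, locally uniformly in $s\in\RR$. It has the
\emph{strong ratio limit property} if the limit \eqref{eq-davies}
exists and is positive for all $x,y\in M$.
\end{definition}

\subsection{Main results}

The first theorem is the substitute for the spectral theorem.

\begin{theorem}[Logarithmic semiconvexity]\label{thm-semiconvex}
Assume \textup{(A1)}. Let $f,g\in L^2(\mu)$ be nonnegative, suppose
that $u(t):=\langle T(t)f,g\rangle>0$ for all $t>0$, and put
\begin{equation*}
\psi(t):=\ln\frac{\norm{f}\,\norm{g}}{u(t)}\ge0 .
\end{equation*}
\begin{itemize}
\item[{\rm(1)}] $t^2\psi''(t)\le C_K\psi(t)$ for all $t>0$.
\item[{\rm(2)}] $-\gamma\psi(t)\le t\psi'(t)\le(1+\gamma)\psi(t)$ for
all $t>0$, where $\gamma>0$ solves $\gamma(1+\gamma)=C_K$.
\item[{\rm(3)}] If $t^{-1}\ln u(t)\to-\lambda\in\RR$ as $t\to\infty$,
then $u'(t)/u(t)\to-\lambda$.
\end{itemize}
\end{theorem}

The generator need not be local, and the semigroup need not be
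Markovian or have a kernel. Part (3) is unchanged when a constant is
added to $A$. It applies, for example, to the transition probabilities
of an irreducible continuous time Markov chain whose semigroup
satisfies (A1) on some $\ell^2(\mu)$ after such a shift, because their
exponential rate always exists \cite{Ki}. The jump rates may be
unbounded.

The second theorem gives the positive half of the answer to Pinchover's
question.

\begin{theorem}[Strong ratio limits]\label{thm-ratio}
Assume \textup{(A2)}.
\begin{itemize}
\item[{\rm(1)}] $\partial_t\ln k(x,y,t)\to-\lambda_0$ as $t\to\infty$,
for all $x,y\in M$. Hence $P$ has the time ratio limit property.
\item[{\rm(2)}] If \textup{(A3)} holds too, in particular if
$P-\lambda_0$ is critical, then
\begin{equation*}
\lim_{t\to\infty}\frac{k(x,y,t+s)}{k(o,o,t)}
=e^{-\lambda_0s}\varphi(x)\varphi^*(y),
\end{equation*}
locally uniformly in $(x,y,s)\in M\times M\times\RR$. Hence $P$ has the
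strong ratio limit property.
\item[{\rm(3)}] If $P$ is critical and $V\ge0$ is smooth and not
identically zero, then $k_{P+V}(x,y,t)/k_P(x,y,t)\to0$ as $t\to\infty$,
for all $x,y\in M$.
\end{itemize}
\end{theorem}

For symmetric operators, part (3) is due to Fraas,
Krej\v{c}i\v{r}\'{\i}k and Pinchover \cite{FrKrPi}.

The third theorem gives the negative half.

\begin{theorem}[Failure for unbounded drifts]\label{thm-example}
Let $d\ge2$, and let $\omega\colon[0,\infty)\to[0,\infty)$ be
nondecreasing and unbounded. There is a smooth vector field $b$ on
$\RR^d$, with $|b(x)|\le\omega(|x|)$, such that
$P=-\Delta-b\cdot\nabla$ has the following properties.
\begin{itemize}
\item[{\rm(1)}] $P$ is critical. In particular $\lambda_0=0$ and
\textup{(A3)} holds.
\item[{\rm(2)}] For every $\lambda>0$ there are $s_n\to\infty$ such
that $k(\cdot,0,s_n)/k(0,0,s_n)$ converges locally uniformly to a
smooth function $a_\lambda$ with $\Delta a_\lambda(0)=\lambda$.
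\end{itemize}
Consequently, $k(x,0,t)/k(0,0,t)$ has no limit for some $x\in\RR^d$.
\end{theorem}

By Remark \ref{rk-examples} and Theorem \ref{thm-ratio}, no such
example exists with bounded $b$. None exists for $d=1$ either, since in
one dimension $P$ is symmetric with respect to a suitable measure. We
do not claim that (A2) is necessary for an individual operator.

\section{Preliminaries}\label{sec-prelim}

This section recalls what we need about positive solutions and
diffusions, and proves two lemmas on growth rates.

\subsection{Harnack inequality and criticality}

The following facts are standard; see \cite{Pin}, \cite{Pi1} and
\cite{Pi2}. They apply to $P^*$ as well as to $P$.

\begin{itemize}
\item[(F1)] Let $U\subset M$ be a domain and $E\subset U$ be compact.
There is $C$ such that every nonnegative solution of
$\partial_tw+Pw=0$ in $U\times(t-\frac12,t+\frac32)$ satisfies
$\sup_Ew(\cdot,t)\le C\inf_Ew(\cdot,t+1)$. A locally bounded family of
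solutions is relatively compact in $C^\infty_{\mathrm{loc}}$.
\item[(F2)] The integral $\int_1^\infty e^{\lambda t}k(x,y,t)\,dt$ is
finite for $\lambda<\lambda_0$ and infinite for $\lambda>\lambda_0$.
\item[(F3)] If $P$ is critical, then $\lambda_0=0$, (A3) holds, and the
diffusion generated by $-\varphi^{-1}P\varphi$ is recurrent. If $P1=0$,
then $P$ is critical if and only if the diffusion generated by $-P$ is
recurrent.
\end{itemize}

Put $h(t):=k(o,o,t)$. Applying (F1) in each space variable, we find for
every compact $E\subset M$ a constant $C$ with
\begin{equation}\label{eq-two-sided}
C^{-1}h(t-2)\le k(x,y,t)\le Ch(t+2),\qquad x,y\in E,\ t\ge3 .
\end{equation}

\subsection{Growth rates}

\begin{lemma}\label{lm-rate}
$t^{-1}\ln k(x,y,t)\to-\lambda_0$ as $t\to\infty$, for all $x,y\in M$.
\end{lemma}

\begin{proof}
Let $E$ be a compact neighborhood of $o$. By the semigroup property and
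(F1), there is $c>0$ such that, for $s,t\ge1$,
\begin{equation*}
h(t+s+2)\ge\int_Ek(o,z,t+1)k(z,o,s+1)\,d\mu(z)\ge c\,h(t)h(s).
\end{equation*}
Thus the continuous function $\ln(c\,h(t-2))$ is superadditive on
$[3,\infty)$, and $t^{-1}\ln h(t)$ has a limit in $(-\infty,\infty]$.
By (F2) the limit is $-\lambda_0$. Now use \eqref{eq-two-sided}.
\end{proof}

\begin{lemma}\label{lm-tauber}
Let $F$ be of class $C^2$, with $F(t)/t\to-\lambda\in\RR$ and
$F''(t)\ge-C/t$ for large $t$, where $C\ge0$. Then $F'(t)\to-\lambda$.
\end{lemma}

\begin{proof}
For $|\delta|\le1/2$ and large $t$, Taylor's formula gives
\begin{equation*}
F(t+\delta t)\ge F(t)+\delta tF'(t)-C\delta^2t .
\end{equation*}
Hence $\limsup_{t\to\infty}\delta\,(F'(t)+\lambda)\le C\delta^2$. Divide
by $|\delta|$ and let $\delta\to0$ from either side.
\end{proof}

\subsection{Diffusions}

Let $B_r$ be the open ball of radius $r$ about $0$ in $\RR^d$. For a
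smooth vector field $b$ put $L_b:=\Delta+b\cdot\nabla$. Under $\PP_x$,
let $X$ solve
\begin{equation*}
dX_t=b(X_t)\,dt+\sqrt2\,dW_t,\qquad X_0=x,
\end{equation*}
up to explosion, where $W$ is a standard Brownian motion. The
transition density of $X$ is the minimal heat kernel of $-L_b$. We use
three standard estimates.

\begin{itemize}
\item[(D1)] If $N$ is a continuous martingale with $N_0=0$ and
quadratic variation at most $\Sigma$ at time $t$, then
$\PP(\sup_{s\le t}N_s\ge r)\le e^{-r^2/(2\Sigma)}$ for $r>0$.
\item[(D2)] $\PP(\sup_{s\le t}|\sqrt2\,W_s|\le r)\ge e^{-\nu_dt/r^2}$,
where $\nu_d$ is the first Dirichlet eigenvalue of $-\Delta$ in $B_1$.
\item[(D3)] If $|b|\le B$ and $|x-y|\le r$, then
$\PP_x(|X_1-y|<1)\ge c(d,B,r)>0$. This follows from Girsanov's theorem.
\end{itemize}

\section{Proofs of Main Results}\label{sec-proofs}

\subsection{Logarithmic semiconvexity and proof of Theorem
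\ref{thm-semiconvex}}

We begin with matrices. Let $Q=(q_{xy})$ be a real $N\times N$ matrix
with $q_{xy}\ge0$ for $x\ne y$, and suppose that $A=-Q$ is
$K$-sectorial on $\CC^N$ with the standard inner product. Let $f,g$ be
unit vectors with positive entries. Put $u(t)=\langle e^{tQ}f,g\rangle$
and $\psi=-\ln u$.

Fix $t>0$ and abbreviate $u=u(t)$. For $0\le s\le t$ the vectors
\begin{equation*}
f_s:=e^{sQ}f,\qquad g_s:=e^{(t-s)Q^{\top}}g
\end{equation*}
have positive entries, and $\langle Q^mf_s,g_s\rangle=u^{(m)}(t)$ for
$m\ge0$. Define the following functions of $s$:
\begin{equation*}
\rho_x:=\frac{f_s(x)g_s(x)}{u},\qquad
\theta_x:=\frac12\ln\frac{f_s(x)}{g_s(x)},\qquad
\alpha_x:=\frac{(Qf_s)(x)}{f_s(x)} .
\end{equation*}
Then $\rho$ is a probability vector. For ordered pairs $x\ne y$ with
$q_{xy}>0$, put
\begin{equation*}
c_{xy}:=q_{xy}\sqrt{\rho_x\rho_y},\qquad
j_{xy}:=\frac{g_s(x)\,q_{xy}\,f_s(y)}{u}=c_{xy}e^{\theta_y-\theta_x}.
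\end{equation*}
A sum without subscript runs over these pairs, and a dot denotes
$d/ds$. From $\dot f_s=Qf_s$ and $\dot g_s=-Q^{\top}g_s$ we get, for
every $\xi\in\RR^N$,
\begin{equation}\label{eq-continuity}
\sum_x\dot\rho_x\xi_x=-\sum j_{xy}(\xi_y-\xi_x).
\end{equation}
Finally, let
\begin{equation*}
H:=\langle A\sqrt\rho,\sqrt\rho\rangle
=-\sum_xq_{xx}\rho_x-\sum c_{xy},\qquad
D:=\sum\bigl(\sqrt{j_{xy}}-\sqrt{c_{xy}}\bigr)^2 .
\end{equation*}
Both are nonnegative.

\begin{lemma}\label{lm-entropy}
$\int_0^t(H+D)\,ds\le\psi(t)$.
\end{lemma}

\begin{proof}
Since $2\dot\theta=Qf_s/f_s+Q^{\top}g_s/g_s$, we have
\begin{equation*}
\sum_x\rho_x\dot\theta_x=\frac{\langle Qf_s,g_s\rangle}{u}
=\sum_xq_{xx}\rho_x+\sum j_{xy}=-H+\sum(j_{xy}-c_{xy}).
\end{equation*}
Adding \eqref{eq-continuity} with $\xi=\theta$ gives
\begin{equation*}
-\frac{d}{ds}\sum_x\rho_x\theta_x
=H+\sum\Bigl(j_{xy}\ln\frac{j_{xy}}{c_{xy}}-j_{xy}+c_{xy}\Bigr)\ge H+D,
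\end{equation*}
where we used $j\ln(j/c)\ge2j-2\sqrt{jc}$. At $s=0$ we have
$2\theta_x=\ln(f(x)^2/\rho_x)-\ln u$. Jensen's inequality and
$\norm{f}=1$ therefore give $\sum_x\rho_x\theta_x\le\psi(t)/2$ there.
In the same way $-\sum_x\rho_x\theta_x\le\psi(t)/2$ at $s=t$. Integrate
over $[0,t]$.
\end{proof}

The bound on the imaginary part in \eqref{eq-sector} enters through the
next lemma.

\begin{lemma}\label{lm-current}
For every $s\in[0,t]$ and every $\xi\in\RR^N$,
\begin{equation*}
\Bigl(\sum j_{xy}(\xi_y-\xi_x)\Bigr)^2
\le C_K(H+D)\sum j_{xy}(\xi_y-\xi_x)^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Write $a=\xi_y-\xi_x$, omit the indices, and put $G:=\sum ja^2$. For
$\phi_x=\sqrt{\rho_x}\,e^{i\xi_x}$ we have
\begin{equation*}
\langle A\phi,\phi\rangle=H+\sum c(1-\cos a)-i\sum c\sin a .
\end{equation*}
Now $c\le2j+2(\sqrt j-\sqrt c)^2$ and $1-\cos a\le\min\{a^2/2,2\}$, so
\eqref{eq-sector} yields
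\begin{equation*}
\Bigl|\sum c\sin a\Bigr|\le K(H+G+4D).
\end{equation*}
Next, $|j-c|\le(\sqrt j-\sqrt c)^2+2\sqrt j\,|\sqrt j-\sqrt c|$ and
$|\sin a|\le\min\{1,|a|\}$, so
\begin{equation*}
\sum|j-c|\,|\sin a|\le2D+G .
\end{equation*}
Lastly, $\sum j|a-\sin a|\le G/2$. The three estimates add up to
\begin{equation*}
\Bigl|\sum ja\Bigr|\le(K+2)\bigl(4(H+D)+G\bigr).
\end{equation*}
Replacing $\xi$ by $\tau\xi$, $\tau>0$, we obtain
$|\sum ja|\le(K+2)(4(H+D)/\tau+\tau G)$. Take the infimum over $\tau$.
\end{proof}

\begin{proposition}\label{prop-matrix}
$t^2\psi''(t)\le C_K\psi(t)$.
\end{proposition}

\begin{proof}
Put $\kappa:=\psi''(t)$. Since $\psi\ge0$, we may assume $\kappa>0$.
The mean $\sum_x\rho_x\alpha_x=u'(t)/u$ does not depend on $s$. Let
\begin{equation*}
I(s):=\sum_x\rho_x\alpha_x^2-\Bigl(\frac{u'(t)}{u}\Bigr)^2\ge0
\end{equation*}
be the corresponding variance. From $\dot\alpha=Q^2f_s/f_s-\alpha^2$ we
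get
\begin{equation*}
\sum_x\rho_x\dot\alpha_x=\frac{u''(t)}{u}-\sum_x\rho_x\alpha_x^2
=-\kappa-I .
\end{equation*}
As $Q^2f_s=Q(\alpha f_s)$, the same formula for $\dot\alpha$ can be
written as
\begin{equation}\label{eq-alpha}
\rho_x\dot\alpha_x=\sum_yj_{xy}(\alpha_y-\alpha_x).
\end{equation}
Therefore
\begin{equation*}
I+\kappa=-\sum j_{xy}(\alpha_y-\alpha_x).
\end{equation*}
Moreover, \eqref{eq-continuity} with $\xi=\alpha^2$ and \eqref{eq-alpha}
give
\begin{equation*}
\dot I=\sum j_{xy}\bigl(\alpha_x^2-\alpha_y^2
+2\alpha_x(\alpha_y-\alpha_x)\bigr)
=-\sum j_{xy}(\alpha_y-\alpha_x)^2 .
\end{equation*}
Lemma \ref{lm-current} with $\xi=\alpha$ now reads
\begin{equation*}
1\le C_K(H+D)\,\frac{-\dot I}{(I+\kappa)^2}.
\end{equation*}
Take square roots and integrate over $[0,t]$. By the Cauchy--Schwarz
inequality and Lemma \ref{lm-entropy},
\begin{equation*}
t^2\le C_K\psi(t)\Bigl(\frac1{I(t)+\kappa}-\frac1{I(0)+\kappa}\Bigr)
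\le\frac{C_K\psi(t)}{\kappa}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-semiconvex}]
(1) Fix $t>0$. We have to show that
\begin{equation}\label{eq-closed}
t^2\bigl(u'(t)^2-u(t)u''(t)\bigr)
\le C_K\,u(t)^2\ln\frac{\norm{f}\,\norm{g}}{u(t)} .
\end{equation}
This inequality survives convergence of $u(t)$, $u'(t)$, $u''(t)$,
$\norm{f}$ and $\norm{g}$, provided the limit of $u(t)$ is positive. By
Proposition \ref{prop-matrix} and homogeneity, it therefore holds for
matrices as above and all nonnegative vectors $f,g$ with $u(t)>0$.

Consider the Yosida approximations $A_n:=n-n^2(n+A)^{-1}$. With
$\eta=n(n+A)^{-1}\phi$ we have
\begin{equation*}
\langle A_n\phi,\phi\rangle
=\langle A\eta,\eta\rangle+n^{-1}\norm{A\eta}^2,
\end{equation*}
so $A_n$ is $K$-sectorial. Let $E_1,\dots,E_N$ be disjoint sets of
finite positive measure, and let $\Pi$ be the orthogonal projection
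onto the span of their indicator functions. The compression
$\Pi A_n\Pi$ is $K$-sectorial. Since $(n+A)^{-1}$ is a positive
operator, the matrix of $\Pi A_n\Pi$ in the orthonormal basis
$(\mu(E_i)^{-1/2}\mathbf{1}_{E_i})$ is real, with nonpositive
off-diagonal entries. The coordinates of $\Pi f$ and $\Pi g$ are
nonnegative. So \eqref{eq-closed} holds for
$\langle e^{-t\Pi A_n\Pi}\Pi f,\Pi g\rangle$ whenever this number is
positive.

The projections $\Pi$, directed by inclusion of ranges, converge
strongly to the identity. As $A_n$ is bounded, we may pass to the limit
term by term in the exponential series and its derivatives. Thus
\eqref{eq-closed} holds for $u_n(t):=\langle e^{-tA_n}f,g\rangle$
whenever $u_n(t)>0$. The functions $u_n$ are holomorphic and bounded by
$\norm{f}\,\norm{g}$ in the sector $|\arg z|<\pi/2-\arctan K$, and they
converge to $u$ on $(0,\infty)$. By Vitali's theorem their derivatives
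converge too. This proves \eqref{eq-closed}.

(2) For $\varepsilon>0$ let $y:=t\psi'/(\psi+\varepsilon)$, a smooth
function on $(0,\infty)$. By (1),
\begin{equation*}
\frac{dy}{d\ln t}\le C_K+y-y^2=-(y+\gamma)(y-1-\gamma).
\end{equation*}
If $y(t_0)<-\gamma$, then $y$ blows up at a finite time after $t_0$. If
$y(t_0)>1+\gamma$, then it blows up at a positive time before $t_0$.
Hence $-\gamma\le y\le1+\gamma$. Let $\varepsilon\to0$.

(3) Here $\psi(t)=O(t)$, so (1) gives $(\ln u)''\ge-C/t$ for large $t$.
Apply Lemma \ref{lm-tauber}.
\end{proof}

\subsection{Ratio limits and proof of Theorem \ref{thm-ratio}}

In this subsection (A2) is assumed. We first transfer Theorem
\ref{thm-semiconvex} to the minimal heat kernel.

\begin{proposition}\label{prop-kernel}
For all $x,y\in M$ there is a constant $C$ such that
\begin{equation*}
t^2\,\partial_t^2\ln k(x,y,t+2)
\ge-C_K\bigl(C+\beta t-\ln k(x,y,t+2)\bigr),\qquad t>0 .
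\end{equation*}
\end{proposition}

\begin{proof}
We may assume that $M_1$ contains a compact neighborhood $E$ of
$\{x,y\}$. The inequalities in (A2) extend by density to
$H_0^1(M_j)$. Hence the Dirichlet semigroup $T_j$ of $P+\beta$ in
$M_j$, whose kernel is $e^{-\beta t}k_j$, satisfies (A1). In particular
it consists of contractions. Take $f=k_j(\cdot,y,1)$ and
$g=k_j(x,\cdot,1)$, so that
\begin{equation*}
\langle T_j(t)f,g\rangle=e^{-\beta t}k_j(x,y,t+2)>0 .
\end{equation*}
By (F1) for $P^*$ in $M_1$ we have $f\le C'\,T_j(2)\mathbf{1}_E$, with
$C'$ independent of $j$. Thus $\norm{f}$ is bounded uniformly in $j$,
and so is $\norm{g}$ by the dual argument. Theorem
\ref{thm-semiconvex}(1) gives the stated inequality for $k_j$, with $C$
independent of $j$. By (F1), $k_j(x,y,\cdot)$ converges to
$k(x,y,\cdot)$ together with its derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ratio}]
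(1) Lemma \ref{lm-rate} and Proposition \ref{prop-kernel} show that
$F(t)=\ln k(x,y,t)$ satisfies the hypotheses of Lemma \ref{lm-tauber}
with $\lambda=\lambda_0$.

(2) We follow the reduction in \cite[Lemma 2.2]{Pi2}. By
\eqref{eq-two-sided} and (1), the functions
$(x,y,s)\mapsto k(x,y,t+s)/h(t)$ are locally bounded above and away
from zero as $t\to\infty$. By (F1), used in $(x,s)$ and in $(y,s)$,
they are locally equicontinuous. By (1), each of their limit points has
the form $e^{-\lambda_0s}a(x,y)$, with $a>0$ and $a(o,o)=1$. It solves
the heat equation for $P$ in $(x,s)$ and for $P^*$ in $(y,s)$. Hence
$a(\cdot,y)\in\mathcal{C}_{P-\lambda_0}$ and
$a(x,\cdot)\in\mathcal{C}_{P^*-\lambda_0}$. By (A3),
$a(x,y)=\varphi(x)a(o,y)=\varphi(x)\varphi^*(y)$.

(3) By (F3), $\lambda_0=0$ and (2) applies. Fix $y$. Since
$k_{P+V}\le k_P$, the functions
$(x,s)\mapsto k_{P+V}(x,y,t+s)/k_P(o,y,t)$ are locally bounded as
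$t\to\infty$. Any limit point $w$ solves $\partial_sw+(P+V)w=0$ in
$M\times\RR$ and satisfies $0\le w\le\varphi$. Let $Y$ be the recurrent
diffusion in (F3). The Feynman--Kac formula for the bounded function
$w/\varphi$ gives, for every $r>0$,
\begin{equation*}
\frac{w(x,s)}{\varphi(x)}
\le\mathbb{E}_x\exp\Bigl(-\int_0^rV(Y_\tau)\,d\tau\Bigr).
\end{equation*}
A recurrent diffusion spends infinite time in every nonempty open set,
so the right-hand side tends to $0$ as $r\to\infty$. Thus $w=0$, and
the assertion follows from (2).
\end{proof}

\subsection{Unbounded drifts and proof of Theorem \ref{thm-example}}

Fix $d\ge2$ and $\omega$. Call a vector field \emph{admissible} if it
is smooth and compactly supported, vanishes on $B_2$, and satisfies
$|b(x)|\le\omega(|x|)$. Put
\begin{equation*}
m_b(t):=\PP_0(X_t\in B_1).
\end{equation*}
The next proposition produces one steep increase of $m_b$. Outside a
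given ball we add a fast rotation about a distant center. It carries
the process away and brings it back at an almost prescribed time.

\begin{proposition}\label{prop-loop}
Let $b_0$ be admissible, $R_0>0$ and $n\ge1$. There are an admissible
$b$, equal to $b_0$ on $B_{R_0}$, and times $n\le t'<t''$ such that
\begin{equation}\label{eq-steep}
m_b(t'')>n\,e^{n(t''-t'+2)}\,m_b(t').
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. A corrector.} Take $R\ge\max\{R_0,2\}$ with
$\supp b_0\subset B_R$ and $\omega(R)\ge2$. Let
$p_0\colon\RR^d\to[0,1]$ be smooth, equal to $0$ on $B_R$ and to $1$
outside $B_{R+1}$. Put $b_\infty:=b_0+p_0e_1$. The function $e^{-x_1}$
is $L_{b_\infty}$-harmonic outside $B_{R+1}$. So the corresponding
diffusion started at $x$ reaches $B_{R+1}$ with probability at most
$e^{R+1-x_1}$, and it is transient.

Choose $\zeta\in C_c^\infty(\RR^d)$ with
$\zeta\ge\max\{0,1-b_\infty\cdot e_1\}$, and let $w$ be its Green
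potential. Then $L_{b_\infty}w=-\zeta$, and $w$ is bounded by its
maximum on $\supp\zeta$. By interior estimates $\nabla w$ is bounded
too. Let $\eta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, and put
$\chi(x):=-\eta(x/R_1)w(x)$. For large $R_1$ we have
$L_{b_\infty}\chi=\zeta+O(1/R_1)$, uniformly on $\RR^d$. Fix
$R_1\ge R+1$ such that
\begin{equation}\label{eq-corrector}
b_\infty\cdot e_1+L_{b_\infty}\chi\ge\tfrac34\quad\text{on }\RR^d .
\end{equation}

\emph{Step 2. The field.} Put
\begin{equation*}
C_0:=2+\norm{\nabla\chi}_\infty,\qquad
\varepsilon:=\frac1{128C_0^2},\qquad \delta:=\frac{\varepsilon}{8n}.
\end{equation*}
Choose a speed $v\ge\max\{1,2\norm{b_0}_\infty\}$ with
$\delta^2v^2\ge64\varepsilon$ and $c_dv^2\ge\varepsilon$. Here $c_d>0$
is the constant in \eqref{eq-exit} below, which depends only on $d$.
Choose $R_2\ge R_1+1$ with $\omega(R_2-1)\ge2v$. Let $p$ be smooth,
with $p=p_0$ on $B_{R_2-1}$, $1\le p\le v$ outside $B_{R+1}$, and $p=v$
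outside $B_{R_2}$.

All these data are now fixed. One parameter $\ell$ remains, and the
assertions below hold for all sufficiently large $\ell$. Let
$Jx:=(-x_2,x_1,0,\dots,0)$, $z:=\ell e_2$, and
\begin{equation*}
U(x):=\ell^{-1}J(x-z)=e_1+\ell^{-1}Jx .
\end{equation*}
The orbit of $U$ through $0$ is a circle $\Gamma$ of radius $\ell$.
Put
\begin{equation*}
\mathcal{A}:=\{\,x:\dist(x,\Gamma)<\ell/2\,\},\qquad T:=2\pi\ell/v .
\end{equation*}
Let $\eta_\ell\colon\RR^d\to[0,1]$ be smooth, equal to $1$ on
$\mathcal{A}$ and supported in $\{\dist(\cdot,\Gamma)<\ell\}$, where
$|U|\le2$. Define
\begin{equation*}
b:=b_0+\eta_\ell\,p\,U .
\end{equation*}
This field is admissible, equals $b_0$ on $B_R$, and satisfies
$|b|\le2v$.

Let $\sigma$ be $\ell$ times the angle of rotation about $z$ in the
$(x_1,x_2)$-plane, with $\sigma(0)=0$. On $\mathcal{A}$ it is defined
modulo $2\pi\ell$, and
\begin{equation*}
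\nabla\sigma=U/|U|^2,\qquad|\nabla\sigma|\le2,\qquad\Delta\sigma=0 .
\end{equation*}
Thus $L_b\sigma=b_0\cdot\nabla\sigma+p$ on $\mathcal{A}$, and at each
point one of these two terms vanishes. On $B_{R_1}$ we have
$b\to b_\infty$ and $\nabla\sigma\to e_1$ uniformly as $\ell\to\infty$.
Outside $B_{R_1}$ we have $\chi=0$ and $p\ge1$. By
\eqref{eq-corrector},
\begin{equation}\label{eq-drifts}
L_b\sigma\le v\quad\text{and}\quad L_b(\sigma+\chi)\ge\tfrac12
\qquad\text{on }\mathcal{A}.
\end{equation}

\emph{Step 3. An upper bound at $t':=(1-\delta)T$.} Start $X$ at $0$
and let $\tau$ be its exit time from $\mathcal{A}$. Fix once and for
all a smooth function $F$ with $F=0$ on $[0,\frac14]$ and
$F(\frac12)=1$, and put $\Phi(x):=\ell F(\dist(x,\Gamma)/\ell)$. By
scaling, $|\nabla\Phi|\le C$ and $|\Delta\Phi|\le C/\ell$ on
$\mathcal{A}$, with $C=C(d)$. Also $b\cdot\nabla\Phi=0$ there, because
$\Phi$ is invariant under the flow of $U$ and vanishes on $B_R$. If
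$\tau\le T$, then $\Phi(X_\tau)=\ell$, so the martingale part of
$\Phi(X_{\cdot\wedge\tau})$ has reached $\ell-CT/\ell\ge\ell/2$. By
(D1),
\begin{equation}\label{eq-exit}
\PP_0(\tau\le T)\le\exp\Bigl(-\frac{\ell^2}{16C^2T}\Bigr)
=e^{-c_dv^2T}\le e^{-\varepsilon T}.
\end{equation}

For $t\le\tau$ let $S_t$ be the continuous determination of
$\sigma(X_t)$ with $S_0=0$. By It\^o's formula and \eqref{eq-drifts},
\begin{equation*}
\frac t2-2\norm{\chi}_\infty+N_t\le S_t\le vt+N'_t,\qquad t\le\tau,
\end{equation*}
where the martingales $N$ and $N'$, stopped at $\tau$, have quadratic
variations at most $2C_0^2t$ and $8t$. If $\tau>T$ and $X_{t'}\in B_1$,
then $S_{t'}$ lies within $2$ of a multiple of $2\pi\ell=vT$. So either
$S_{t'}\le2$ or $S_{t'}\ge vT-2$. In the first case
$N_{t'}\le-t'/4$, and in the second $N'_{t'}\ge\delta vT/2$. By (D1),
these events have probabilities at most
\begin{equation*}
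\exp\Bigl(-\frac{t'}{64C_0^2}\Bigr)\le e^{-\varepsilon T}
\quad\text{and}\quad
\exp\Bigl(-\frac{\delta^2v^2T}{64}\Bigr)\le e^{-\varepsilon T}.
\end{equation*}
Therefore
\begin{equation}\label{eq-upper}
m_b(t')\le3e^{-\varepsilon T}.
\end{equation}

\emph{Step 4. A lower bound after one revolution.} Choose $r$ with
$\nu_d/r^2\le\varepsilon/4$, and put $l_0:=2(R_2+r+1)$. Let $x^\pm$ be
the points of $\Gamma$ with $\sigma=\pm l_0$. The flow of $vU$ takes
$x^+$ to $x^-$ in time $T_0:=T-2l_0/v$. The arc it describes stays at
distance at least $2l_0/\pi>R_2+r+1$ from the origin. Hence $b=vU$ at
all points within distance $r+1$ of this arc.

The linear equation $dZ=vU(Z)\,dt+\sqrt2\,dW$ has the solution
\begin{equation*}
Z_t=z+e^{tvJ/\ell}\bigl(Z_0-z+\sqrt2\,\widetilde W_t\bigr),\qquad
\widetilde W_t:=\int_0^te^{-svJ/\ell}\,dW_s .
\end{equation*}
The matrices $e^{tvJ/\ell}$ are orthogonal, so $\widetilde W$ is a
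Brownian motion. Suppose that $|Z_0-x^+|<1$ and that
$|\sqrt2\,\widetilde W_t|\le r$ for $t\le T_0$. Then $Z$ stays within
$r+1$ of the arc, so it coincides up to time $T_0$ with the process $X$
started at $Z_0$, and $|Z_{T_0}-x^-|\le r+1$. By (D2), the condition on
$\widetilde W$ has probability at least $e^{-\varepsilon T/4}$.

We use (D3) during one unit of time before this passage and one unit of
time after it. With $t'':=T_0+2$, the Markov property gives
\begin{equation}\label{eq-lower}
m_b(t'')\ge c\,e^{-\varepsilon T/4},
\end{equation}
where $c>0$ does not depend on $\ell$.

For large $\ell$ we have $n\le t'<t''$ and
$n(t''-t'+2)\le2n\delta T=\varepsilon T/4$. By \eqref{eq-upper} and
\eqref{eq-lower}, $m_b(t'')/m_b(t')\ge(c/3)e^{3\varepsilon T/4}$, which
exceeds $ne^{\varepsilon T/4}$ for large $\ell$. This is
\eqref{eq-steep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-example}]
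We construct admissible fields $b^{(n)}$ and radii $\varrho_n$,
starting from $b^{(0)}=0$ and $\varrho_0=3$. Given $b^{(n-1)}$ and
$\varrho_{n-1}$, Proposition \ref{prop-loop} provides an admissible
$\tilde b$, equal to $b^{(n-1)}$ on $B_{\varrho_{n-1}}$, and times
$n\le t_n'<t_n''$ satisfying \eqref{eq-steep}. That inequality is
strict, and the probability of leaving $B_r$ before time $t_n''$ tends
to $0$ as $r\to\infty$. So there is $r_n>\varrho_{n-1}$, with
$\supp\tilde b\subset B_{r_n}$ and $\omega(r_n)\ge1$, such that
\eqref{eq-steep} holds at these times for every smooth field which
equals $\tilde b$ on $B_{r_n}$.

Extend $\tilde b|_{B_{r_n}}$ to a smooth field $\hat b$ with
$|\hat b|\le1$ outside $B_{r_n}$ and $\hat b(x)=-x/|x|$ outside
$B_{r_n+1}$. Since $L_{\hat b}|x|\le0$ for large $|x|$, the
corresponding diffusion is recurrent. Choose $\varrho_n>r_n+1$ such that
\begin{equation}\label{eq-return}
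\PP_{2e_1}\bigl(X\text{ leaves }B_{\varrho_n}\text{ before it hits }
\overline{B}_1\bigr)\le1/n .
\end{equation}
Cut $\hat b$ off outside $B_{\varrho_n}$ to obtain an admissible
$b^{(n)}$.

Let $b$ be the field which equals $b^{(n)}$ on $B_{\varrho_n}$ for
every $n$. It is smooth, it vanishes on $B_2$, and
$|b(x)|\le\omega(|x|)$. Both \eqref{eq-steep} and \eqref{eq-return}
hold for $b$ and every $n$.

(1) By \eqref{eq-return}, the probability of hitting $\overline{B}_1$
equals $1$ at the starting point $2e_1$. This probability is
$L_b$-harmonic in the connected set $\RR^d\setminus\overline{B}_1$, so
it equals $1$ everywhere by the strong maximum principle. The diffusion
is therefore recurrent, and $P$ is critical by (F3).

(2) Let $h(t)=k(0,0,t)$. By (F1) in the second variable, there is $C$
with
\begin{equation*}
C^{-1}m_b(t-1)\le h(t)\le C\,m_b(t+1)\le C,\qquad t\ge2 .
\end{equation*}
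Fix $\lambda>0$. For $n\ge\max\{3,C^2,\lambda\}$, \eqref{eq-steep}
shows that $e^{-\lambda t}h(t)$ is larger at $t_n''+1$ than at
$t_n'-1$. This function tends to $0$ at infinity, so it attains its
maximum over $[t_n'-1,\infty)$ at an interior point $s_n$. Thus
$s_n\to\infty$,
\begin{equation*}
h'(s_n)=\lambda h(s_n),\qquad\text{and}\qquad
h(s_n+s)\le e^{\lambda s}h(s_n)\quad\text{for }s\ge0 .
\end{equation*}
By the last inequality and (F1), the solutions
$(x,s)\mapsto k(x,0,s_n+s)/h(s_n)$ are locally bounded on
$\RR^d\times(-1,1)$. A subsequence converges in
$C^\infty_{\mathrm{loc}}$ to a solution $w$ of $\partial_sw=L_bw$. Put
$a_\lambda:=w(\cdot,0)$. Since $b(0)=0$,
\begin{equation*}
\Delta a_\lambda(0)=\partial_sw(0,0)=\lambda .
\end{equation*}

In particular $a_1\ne a_2$. At any point $x$ where these two functions
differ, the quotient $k(x,0,t)/k(0,0,t)$ has no limit as $t\to\infty$.
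\end{proof}

\end{document}
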